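# Sharp critical well-posedness for the Yang–Mills heat equation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Yang–Mills heat equation on $\mathbb R^3$, or on any smooth bounded domain, is globally well posed for initial data of any size in $L^2\cap L^3$. The flow extends continuously to data that are small at small scales in the critical Morrey norm. This removes the smallness and convexity hypotheses from Gross's $H_{1/2}$ theorem. We also answer his questions on uniqueness of almost strong solutions and on smoothness for all time. The critical exponent is sharp: on $\mathbb R^3$, uniqueness and continuous dependence both fail at the zero connection in $H_s$ for $0\le s<1/2$ and in $L^p$ for $2\le p<3$.

## 1. Introduction

### 1.1 Setting

Let $K$ be a compact group of unitary matrices, with an invariant inner product on its Lie algebra $\mathfrak k$. Let $M$ be $\mathbb R^3$ or the closure of a bounded open set with smooth boundary. For a $\mathfrak k$-valued 1-form $A$ put $F=F_A=dA+A\wedge A$ and $A^g=g^{-1}Ag+g^{-1}dg$. We study
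$$A'=-d_A^*F_A,\qquad A(0)=A_0. \tag{YM}$$

If $M\neq\mathbb R^3$, fix the Neumann case (N) or the Dirichlet case (D). Let $H_1$ be the space of $W^{1,2}$ forms whose normal trace (N) or tangential trace (D) vanishes. Let $\Delta=-(d^*d+dd^*)$ have form domain $H_1$, and let $H_a$ be the domain of $(1-\Delta)^{a/2}$. Let $Q$ be the orthogonal projection onto the closure of $\{d\varphi:\varphi\in H_1\text{ a 0-form}\}$.

Call $A\in L^2$ *admissible* if its distributional curvature $F$ is in $L^2$. In case (D) we also require $A_{\rm tan}=0$ weakly: the extension of $A$ by zero has as its curvature the extension of $F$ by zero.

A **solution** on $[0,T)$ is a map $A\in C([0,T);L^2)\cap C^1((0,T);L^2)$ such that, for each $t>0$, $A(t)$ is admissible, $F(t)\in H_1$, and (YM) holds. These are Gross's *almost strong* solutions, with boundary conditions. He calls a solution *strong* if also $A\in C((0,T);W^{1,2})$.

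We call a solution **regular** if, for $t>0$, it lies in $H_1$ and is a smooth function of $t$ with values in every $W^{j,2}$. Regular solutions are strong, and smooth up to the boundary. A solution has *finite $a$-action* if $t^{-a}\|F(t)\|_2^2$ is integrable near $0$. *Finite action* means $a=1/2$.

Let $\mathcal G$ be the group of maps $g:M\to K$ with $g-I\in W^{1,2}$, and with $g=I$ on $\partial M$ in case (D). Put $\mathcal G_{1+a}=\{g\in\mathcal G:g^{-1}dg\in H_a\}$.

### 1.2 Previous results

Global well-posedness for $H_1$ data is due to Råde [Ra] on closed 3-manifolds, and to Charalambous and Gross [CG1] in the presence of a boundary. To my knowledge, the best result for rougher data is that of Gross [G1, Theorems 2.10 and 2.11]; see also [CG3, G2] and the survey [Ch]. For $M=\mathbb R^3$ or $M$ **convex**, he proves the following.

* Every $A_0\in H_{1/2}$ has a global solution that is gauge equivalent to a strong one.
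* If $\|A_0\|_{H_{1/2}}$ is **small**, this solution is continuous into $H_{1/2}$ and has finite action, and the gauge transformation can be taken in $\mathcal G_{3/2}$. The analogue for $H_a$, $1/2<a<1$, needs no smallness.
* **Strong** solutions of **finite action** are unique.

He leaves open whether almost strong solutions of finite action are unique, whether the gauge-transformed solution stays smooth for all time, and whether convexity is needed [G1, Remarks 2.13, 2.14, 2.17].

In dimension $n\ge4$, existence is known for data in the critical spaces $\dot H^1(\mathbb R^4)$ [OT] and $W^{1,n/2}$ [CCH]. Uniqueness for $W^{1,2}$ data holds when $n=4$ [CH], and Gastel [Ga] found non-uniqueness in dimensions above four. For certain distributional data in dimension three, [CC, CCHS] solve the gauge-fixed parabolic equation. The present paper concerns (YM) itself.

### 1.3 Results

**Theorem 1.** *For every $A_0\in L^2\cap L^3$ there is exactly one solution $A\in C([0,\infty);L^2\cap L^3)$. Moreover:*

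*(a) The map $A_0\mapsto A$ is continuous from $L^2\cap L^3$ to $C([0,T];L^2\cap L^3)$ for every $T$.*

*(b) There is $g_0\in\mathcal G$, with $dg_0\in L^3$, such that $A^{g_0}$ is regular for all $t>0$.*

*(c) $A$ has finite action if and only if $(1-Q)A_0\in H_{1/2}$.*

*(d) Let $A_0\in H_a$ with $1/2\le a<1$. Then $A$ has finite $a$-action, $g_0\in\mathcal G_{1+a}$, and $A,A^{g_0}\in C([0,\infty);H_a)$. The map $A_0\mapsto A$ is continuous from $H_a$ to $C([0,T];H_a)$.*

No smallness or convexity is assumed. To go beyond $L^3$, define
$$[A]_R=\sup_{x\in\mathbb R^3,\ 0<r\le R}\Big(\frac1r\int_{B_r(x)\cap M}|A|^2\Big)^{1/2}.$$
The curvature is defined as a distribution when $A\in L^2_{\rm loc}$. Any norm on $\mathbb R^3$ that controls $L^2_{\rm loc}$, and is invariant under translations and the scaling $A\mapsto\lambda A(\lambda\,\cdot)$, dominates $[A]_\infty$. So this is the weakest such norm. In particular $[A]_R\lesssim\|A\|_{L^{3,\infty}}$.

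**Theorem 2.** *There are $\varepsilon_0,C_0>0$, depending only on $M$ and $K$, with the following property. For $0<R\le1$ let $\mathcal D_R=\{A_0\in L^2:[A_0]_R\le\varepsilon_0\}$. Each $A_0\in\mathcal D_R$ has a global solution $S_tA_0$, independent of $R$, which is $\mathcal G$-equivalent to a regular solution. It satisfies*
$$[S_tA_0]_R+t\|F(t)\|_\infty\le C_0[A_0]_R\qquad(0<t\le R^2).$$
*For $2\le p<\infty$ and every $T$, the solution map is continuous from $\mathcal D_R\cap L^p$, with the $L^2\cap L^p$ topology, to $C([0,T];L^2\cap L^p)$.*

**Theorem 3.** *(a) There is $\varepsilon_1>0$ such that two solutions with the same initial value coincide if both satisfy $\limsup_{t\to0}t^{1/4}\|F(t)\|_2\le\varepsilon_1$. In particular, almost strong solutions of finite action are unique.*

*(b) For $2<p\le3$ there is $\varepsilon_p\in(0,\varepsilon_0]$ with the following property. Let $A$ be a solution with $A(s_n)\in L^p$ and $[A(s_n)]_R\le\varepsilon_p$, for some $R\le1$ and some times $s_n\downarrow0$. Then $A(t)=S_tA(0)$.*

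**Theorem 4.** *Let $M=\mathbb R^3$ and let $\mathfrak k$ be non-abelian. There is $c_*>0$ such that the following hold.*

*(a) There is a solution $A^\sharp$ with $A^\sharp(0)=0$ and $\|F(t)\|_2^2=c_*t^{-1/2}$. It is bounded in $L^{3,\infty}$. It is continuous from $[0,\infty)$ into $H_s\cap L^p$ for all $0\le s<1/2$ and $2\le p<3$.*

*(b) There are Schwartz data $D_\lambda$, $0<\lambda\le1$, whose solutions satisfy $\|F(t)\|_2^2=c_*(\lambda^2+t)^{-1/2}$. These data are bounded in $H_{1/2}$, and tend to $0$ in all the spaces $H_s\cap L^p$ above as $\lambda\to0$.*

Thus the smallness conditions in Theorems 2 and 3 cannot be replaced by boundedness. Below the critical index, even the gauge-invariant energy at a fixed time is discontinuous in the data. Also, the action over $(0,1)$, although finite for all $H_{1/2}$ data, is unbounded on a bounded subset of $H_{1/2}$.

For data in $\mathcal D_R$ that lie in no $L^p$ with $p>2$, we do not prove an intrinsic uniqueness statement. There $S_t$ is the unique continuous extension of the flow of Theorem 1, as one sees by truncating $A_0$.

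**Method.** Like Gross, we solve the Zwanziger–Donaldson–Sadun parabolic equation and then undo the gauge. The main new step is a pointwise bound for the solution, and for the derivative of the gauge transformation, by one maximal function of $A_0$. It combines Gross's integration by parts [G1, §6.4] with a splitting in the style of Hedberg [He]. Morrey data are familiar from the Navier–Stokes equations [Ka]. Section 3 extends identities of [CG1, CG2] to connections that are only in $L^2$.

## 2. Linear tools

Implicit constants depend only on $M$, $K$, and the exponents and orders of differentiation involved. Functions on $M$ are extended by zero.

Let $\Pi_r(x)=\pi^{-2}r(r^2+|x|^2)^{-2}$ be the Poisson kernel, and put $P_tf=\Pi_{\sqrt t}*f$. We have $\Pi_r*\Pi_{r'}=\Pi_{r+r'}$, and $\Pi_{r'}\le(r'/r)\Pi_r$ for $r'\ge r$. Hence, for $f\ge0$,
$$P_{t-s}P_sf\le\sqrt2\,P_tf. \tag{2.1}$$
We also have the Harnack property: $P_{t'}f(x')\asymp P_tf(x)$ when $t/2\le t'\le t$ and $|x-x'|\le\sqrt t$. Finally, $\sup_tP_tf$ is bounded by the Hardy–Littlewood maximal function of $f$.

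We use three classical facts.

**(L1)** [EI] For $0<t\le1$, the $j$-th spatial derivatives of the kernel of $e^{t\Delta}$ are bounded by $C_jt^{-(3+j)/2}e^{-c|x-y|^2/t}$. Hence $|\nabla^je^{t\Delta}f|\lesssim t^{-j/2}P_t|f|$. The same kernel bound holds for the scalar Laplacian with a Robin condition, whose semigroup preserves positivity.

**(L2)** [So] Let $(\partial_t-\Delta)u=f$ on $(t-r^2,t]\times(B_r(x)\cap M)$, where $x\in M$ and $r\le1$, with the boundary conditions of $\Delta$ on $\partial M$. Rescale the cylinder to unit size. Then, on any fixed smaller cylinder and in parabolic Hölder norms,
$$\|u\|_{C^{3/2}}\lesssim\|u\|_\infty+\|f\|_\infty,\qquad \|u\|_{C^{j+5/2}}\lesssim\|u\|_\infty+\|f\|_{C^{j+1/2}}\quad(j\ge0).$$
The norms on the right are taken on the full cylinder.

**(L3)** [Sc] The projection $Q$ is bounded on $L^p$ for $1<p<\infty$ and commutes with $\Delta$, and $dd^*=-\Delta Q$. Also $\|u\|_{W^{j,2}}\asymp\|u\|_{H_j}$ for $u\in H_j$ and integer $j\ge0$.

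## 3. Estimates for arbitrary solutions

Let $A$ be admissible. A partition of unity, small translations and mollification give smooth $A_n\to A$ in $L^2$ with $dA_n\to dA$ in $L^1+L^2$. In case (D), the $A_n$ can be taken to vanish near $\partial M$. Then $F_{A_n}\to F$ in $L^1+L^2$, and $(dA,\omega)=(A,d^*\omega)$ for $\omega\in H_1\cap L^\infty$. If $A+\alpha$ is also admissible, it follows that
$$(F_{A+\alpha}-F_A,\omega)=(\alpha,d_A^*\omega)+(\alpha\wedge\alpha,\omega),\qquad\omega\in H_1\cap L^\infty. \tag{3.1}$$

The same approximation gives $F_{A^g}=g^{-1}F_Ag$ for $K$-valued $g\in W^{1,2}_{\rm loc}$. By the product rule, $\mathcal G$ maps a solution with $F(t)\in L^\infty$ for $t>0$ to another solution.

**Lemma 3.1.** *If $A\in L^2_{\rm loc}$ and $F\in L^6_{\rm loc}$ on an open set, then $d_AF=0$ in distributions.*

*Proof.* We use a radial gauge with a generic centre; compare [TT]. Work on a relatively compact ball $B$, and put $I_yf(x)=\int_0^1|f(y+s(x-y))|\,ds$. Changing variables in $x$ for $s\ge1/2$, and in $y$ for $s\le1/2$, gives
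$$\int_B\|I_yf\|_{L^p(B)}^p\,dy\le8|B|\,\|f\|_{L^p(B)}^p\qquad(p\ge1).$$
Let $A_n$ be mollifications of $A$. We may choose $y$ and a subsequence such that $I_yF\in L^6$ and $I_y(F_{A_n}-F)\to0$ in $L^1$.

Let $g_n$ put $A_n$ in radial gauge about $y$. Then $|A_n^{g_n}|\le C_BI_yF_{A_n}$, and $dg_n=g_nA_n^{g_n}-A_ng_n$ is bounded in $L^1$. Along a subsequence, $g_n\to g$ a.e. and $A_n^{g_n}\rightharpoonup\tilde A$ in $L^1$, with $|\tilde A|\le C_BI_yF$. Hence $dg=g\tilde A-Ag\in L^2$ and $A^g=\tilde A\in L^6$.

The curvature $\tilde F=g^{-1}Fg$ is in $L^6$, so $d\tilde A\in L^3$. Mollification now gives $d_{\tilde A}\tilde F=0$. The product rule applied to $F=g\tilde Fg^{-1}$ gives $d_AF=0$. ∎

**Lemma 3.2.** *Let $A$ be admissible, with $F\in H_1$ and $d_A^*F\in L^2$. Let $u,v$ be forms of the same degree, each either in $H_1\cap L^\infty$ or equal to $F$. Then $\nabla_Au\in L^2$, and*
$$\big|(d_Au,d_Av)+(d_A^*u,d_A^*v)-(\nabla_Au,\nabla_Av)\big|\le c\int_M|F||u||v|+c\int_{\partial M}|u||v|, \tag{3.2}$$
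$$\|u\|_6^2+\|\nabla|u|\|_2^2\lesssim\|d_Au\|_2^2+\|d_A^*u\|_2^2+(1+\|F\|_2^4)\|u\|_2^2. \tag{3.3}$$

*Proof.* For smooth $A$, (3.2) follows from the integrated Weitzenböck formula, whose boundary term is given by the second fundamental form [CG1, §4]. For bounded $u,v$ it passes to the limit along $A_n\to A$.

Put $\omega_\lambda=\chi_\lambda F$ with $\chi_\lambda=\min(1,\lambda/|F|)$. Then $\omega_\lambda\in H_1\cap L^\infty$, and
$$|F||\nabla\chi_\lambda|\le 1_{\{|F|>\lambda\}}|\nabla|F||\to0\quad\text{in }L^2\text{ as }\lambda\to\infty. \tag{3.4}$$
So $d_A^*\omega_\lambda\to d_A^*F$ in $L^2$, and by Lemma 3.1, $d_A\omega_\lambda\to0$ in $L^2$. Now (3.2) with $u=v=\omega_\lambda$ bounds $\chi_\lambda\nabla_AF$ in $L^2$. Hence $\nabla_AF\in L^2$ and $\nabla_A\omega_\lambda\to\nabla_AF$. This proves (3.2) in all cases.

For (3.3), take $v=u$. Use Kato's inequality $|\nabla|u||\le|\nabla_Au|$, Sobolev's inequality, and
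$$\int|F||u|^2\le\|F\|_2\|u\|_2^{1/2}\|u\|_6^{3/2},\qquad\int_{\partial M}|u|^2\lesssim\|u\|_2\,\||u|\|_{W^{1,2}}.$$
Young's inequality absorbs both terms. ∎

**Lemma 3.3.** *For every solution, $e(t)=\|F(t)\|_2^2$ satisfies $e'=-2\|A'\|_2^2$ on $(0,T)$. Consequently $F\in C((0,T);L^2)$.*

*Proof.* The definition of a solution gives no local bound on $e$, so we must prove one. Fix a compact interval $J\subset(0,T)$ and let $\ell=\max_J\|A'\|_2$. For distinct $s,t\in J$ put $\alpha=A(s)-A(t)$, and let $\omega_\lambda$ be the truncation of $F(t)$. From $e(s)\ge2(F(s),\omega_\lambda)-\|\omega_\lambda\|_2^2$ and (3.1),
$$e(s)\ge e(t)+2(\alpha,d^*_{A(t)}\omega_\lambda)-C\lambda\|\alpha\|_2^2-\|F(t)-\omega_\lambda\|_2^2.$$
The last norm squared is at most $\lambda^{-4}\|F(t)\|_6^6$. Take $\lambda=|s-t|^{-1/2}$ and use (3.3) and (3.4). For an increasing function $\Lambda$ depending on $\ell$ and $J$, we obtain
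$$e(s)\ge e(t)-\Lambda(e(t))\,|s-t|,$$
$$e(s)\ge e(t)-2(s-t)\|A'(t)\|_2^2+o(|s-t|)\qquad(s\to t).$$
By the first inequality, the sets $\{e\le n\}$ are closed and $e$ is Lipschitz on each of them. By the second, $G(t)=e(t)+2\int^t\|A'\|_2^2$ is then constant on every interval on which $e$ is bounded.

Let $\Sigma\subset J$ be the closed set of points near which $e$ is unbounded. On each component of $J\setminus\Sigma$, $G$ is constant. So $e$ is bounded on the closure of the component, and $G$ is constant on that closure too.

Suppose $\Sigma\ne\emptyset$. By Baire's theorem there is a relatively open interval $J'\subset J$ meeting $\Sigma$, and an $n$, such that $e\le n$ on $\Sigma\cap J'$. Each point of $J'\setminus\Sigma$ lies in a component with an endpoint in $\Sigma\cap J'$. Hence $e\le n+2\ell^2|J|$ on $J'$, a contradiction. So $G$ is constant on $J$.

Finally, $F$ is continuous in distributions and has continuous norm, so it is continuous in $L^2$. ∎

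**Lemma 3.4.** *For every solution, if $r\le1$, $r^2<t$ and $\delta:=r^{1/2}\|F(t-r^2)\|_2\le1$, then $\|F(t)\|_\infty\lesssim\delta r^{-2}$. In particular, $\|F\|_\infty$ is locally bounded on $(0,T)$.*

*Proof.* Put $u=|F|$ and $u_\eta=(\eta^2+u^2)^{1/2}$. By (3.3) and Lemma 3.3, $u$ is bounded in $W^{1,2}$ on compact time intervals.

Let $\zeta\ge0$ be smooth up to the boundary, with bounded support. Put $y(t)=\int\zeta u_\eta$ and $\omega=\zeta F/u_\eta\in H_1\cap L^\infty$. With $\alpha=A(s)-A(t)$, convexity and (3.1) give
$$y(s)\ge y(t)+(\alpha,d^*_{A(t)}\omega(t))-C\|\zeta\|_\infty\|\alpha\|_2^2.$$
Since $\|d_A^*\omega\|_2$ is locally bounded in time, $y$ is locally Lipschitz, and $y'=-(d_A^*F,d_A^*\omega)$ a.e. Kato's inequality gives $\langle\nabla_AF,\nabla_A\omega\rangle\ge\nabla u_\eta\cdot\nabla\zeta$. Apply (3.2), integrate in time, and let $\eta\to0$:
$$\Big[\int\zeta u\Big]_s^\tau+\int_s^\tau\Big(\int_M\nabla u\cdot\nabla\zeta-c\int_{\partial M}u\zeta\Big)\le c\int_s^\tau\!\!\int_M\zeta u^2.$$
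Thus $u$ is a weak subsolution of $u'=Lu+cu^2$, where $L$ is a Robin Laplacian. By the weak maximum principle for $\partial_t-L$,
$$u(\tau)\le e^{(\tau-s)L}u(s)+c\int_s^\tau e^{(\tau-\sigma)L}u(\sigma)^2\,d\sigma.$$

Take $\tau-s=r^2/3$, and let $\delta_p=r^{2-3/p}\sup_{[s,\tau]}\|u\|_p$. By (L1),
$$r^{2-3/q}\|u(\tau)\|_q\lesssim\delta_p+\delta_p^2\qquad\text{if }2\le p\le q\text{ and }\tfrac2p-\tfrac1q<\tfrac23.$$
Apply this successively with $(p,q)=(2,\frac52)$, $(\frac52,4)$ and $(4,\infty)$. The first step uses the monotonicity of $e$. ∎

**Lemma 3.5.** *There is $c_1>0$ with the following property. Let $A_1,A_2$ be solutions with the same initial value, and let $\gamma>0$. Suppose that, for $i=1,2$ and small $t$,*
$$\|F_i(t)\|_2=O(t^{\gamma-1/2}),\qquad t\|F_i(t)\|_\infty\le c_1\gamma.$$
*Then $A_1=A_2$.*

*Proof.* Put $\alpha=A_2-A_1$. By Lemma 3.4 we may apply (3.1) at $A_1$ with $\omega=F_1$, and at $A_2$ with $\omega=F_2$. Adding the two identities gives
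$$\tfrac12\tfrac{d}{dt}\|\alpha\|_2^2=-\|F_1-F_2\|_2^2-(\alpha\wedge\alpha,F_1+F_2). \tag{3.5}$$
If $c_1$ is small, this yields $\|\alpha(t)\|_2\le(t/s)^{\gamma/2}\|\alpha(s)\|_2$ for small $s<t$.

By Lemma 3.3, $\int_{s/2}^s\|A_i'\|_2\le s^{1/2}\|F_i(s/2)\|_2=O(s^\gamma)$. Summing over dyadic intervals gives $\|\alpha(s)\|_2=O(s^\gamma)$. Letting $s\to0$ shows that $\alpha=0$ for small times. Gronwall's inequality in (3.5) then gives $\alpha=0$ for all times. ∎

**Proof of Theorem 3(a).** Lemma 3.4 with $r^2=t/2$ gives $t\|F_i(t)\|_\infty\lesssim\varepsilon_1$ for small $t$. Apply Lemma 3.5 with $\gamma=1/4$. For a solution of finite action, monotonicity gives $t^{1/2}e(t)\le\frac12\int_0^ts^{-1/2}e(s)\,ds\to0$. ∎

## 4. The local construction

Let $A_0\in L^2$ and $0<R\le1$. Assume $\varepsilon:=[A_0]_R\le\varepsilon_0$, where $\varepsilon_0\le1$ is chosen below. Put $T=R^2$ and
$$V(t)=e^{t\Delta}A_0,\qquad\beta(t)=(P_t|A_0|^{3/2})^{2/3},\qquad b(t)=P_t|A_0|^2.$$
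Jensen's inequality and a covering of $\mathbb R^3$ by balls of radius $\sqrt t$ give
$$P_t|A_0|\le\beta\le b^{1/2}\lesssim\varepsilon t^{-1/2}\qquad(0<t\le T). \tag{4.1}$$

### 4.1 The parabolic equation

The Zwanziger–Donaldson–Sadun equation is
$$U'=-d_U^*F_U-d_Ud^*U=\Delta U+\mathcal N(U).$$
Here $\mathcal N(U)$ is a sum of constant-coefficient terms of the types $U\cdot\nabla U$ and $U^3$. We solve it in the form
$$U=V+w,\qquad w(t)=\int_0^te^{(t-s)\Delta}\mathcal N(U(s))\,ds. \tag{4.2}$$

**Lemma 4.1.** *If $\varepsilon_0$ is small, (4.2) has a solution that is smooth on $(0,T]\times M$ and satisfies the boundary conditions of $\Delta$. For all $i,j\ge0$,*
$$|\partial_t^i\nabla^jU|\lesssim t^{-i-j/2}\beta,\qquad|\nabla^jw|\lesssim t^{-j/2}\min\big(t^{1/4}\beta^{3/2},\,t^{1/2}b\big). \tag{4.3}$$

*Proof.* Assume $A_0\ne0$, so that $\beta>0$. Let $X$ be the Banach space of forms $u$ on $(0,T]\times M$, with $u$ and $\nabla u$ continuous, for which
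$$\|u\|_X=\sup\ (|u|+\sqrt t\,|\nabla u|)/\beta<\infty.$$
By (L1), $\|V\|_X\le\kappa$ for a fixed constant $\kappa$. For $u,v$ in the ball of radius $2\kappa$, (4.1) gives
$$|\mathcal N(u)-\mathcal N(v)|(s)\lesssim s^{-1/2}\beta^2\|u-v\|_X\lesssim\varepsilon^{1/2}s^{-3/4}\beta^{3/2}\|u-v\|_X.$$
Since $\beta(s)^{3/2}=P_s|A_0|^{3/2}$, (2.1) gives, for $j=0,1$,
$$\int_0^t(t-s)^{-j/2}s^{-3/4}P_{t-s}\big(\beta(s)^{3/2}\big)\,ds\lesssim t^{1/4-j/2}\beta(t)^{3/2}\lesssim\varepsilon^{1/2}t^{-j/2}\beta(t).$$
So the integral in (4.2) has Lipschitz constant $O(\varepsilon)$ on the ball. For small $\varepsilon_0$ there is a unique fixed point $U$ in the ball.

The same computation gives $|w|\lesssim t^{1/4}\beta^{3/2}$. Using $|\mathcal N(U)|\lesssim s^{-1/2}b$ and (2.1) instead gives $|w|\lesssim t^{1/2}b$.

For the derivatives, fix $(t,x)$ and put $\eta=\sqrt t\,\beta(t,x)\lesssim1$. Rescale the cylinder of radius $r=\sqrt t/2$ at $(t,x)$ to unit size, multiplying $U$ and $w$ by $r$. By the Harnack property, the rescaled $U$ and $\nabla U$ are $O(\eta)$, and $\mathcal N(U)=O(\eta^2)$.

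Apply (L2) repeatedly on shrinking cylinders. Every Hölder norm of $U$ is then $O(\eta)$, and so every Hölder norm of $\mathcal N(U)$ is $O(\eta^2)$. Now (L2) bounds each derivative of the rescaled $w$ by a multiple of $\sup|w|+\eta^2\lesssim\min(\eta^{3/2},tb)$. Scaling back gives (4.3). ∎

In particular,
$$|F_U|\lesssim\varepsilon/t,\qquad|F_U-dV|\lesssim b. \tag{4.4}$$
If $A_0$ is admissible, then $(dV,\psi)=(A_0,d^*e^{t\Delta}\psi)=(dA_0,e^{t\Delta}\psi)$ for interior test forms $\psi$. Therefore
$$|F_U(t)|\lesssim P_t|F_{A_0}|+b(t)\qquad\text{if $A_0$ is admissible.} \tag{4.5}$$

### 4.2 A maximal function

Put
$$Y(t)=\int_t^Tdd^*V(s)\,ds=(e^{t\Delta}-e^{T\Delta})QA_0,\qquad m=m[A_0]=\sup_{0<t\le T}\big(\beta(t)+|Y(t)|\big).$$
The map $A_0\mapsto m[A_0]$ is defined on all of $L^2$ and is sublinear.

**Lemma 4.2.** *We have $\|m\|_p\lesssim\|A_0\|_p$ for $2\le p<\infty$, and $[m]_R\lesssim[A_0]_R$.*

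*Proof.* The first claim follows from (L1), (L3) and the maximal theorem, because $p>3/2$.

For the second, let $B$ be a ball of radius $r\le R$, and write $A_0=1_{2B}A_0+f$. The first claim gives $\|m[1_{2B}A_0]\|_2\lesssim\varepsilon r^{1/2}$.

The kernels $\sup_{t\le T}\Pi_{\sqrt t}(z)$ and $\int_0^T\Pi_{\sqrt s}(z)\,ds/s$ are both $\lesssim\Gamma(z):=\min(|z|^{-3},R|z|^{-4})$. For $q\in\{1,3/2\}$, the mean of $|A_0|^q$ over any ball of radius $\rho$ is $\lesssim(\varepsilon/\min(\rho,R))^q$. Summing over dyadic annuli gives $\Gamma*|f|^q\lesssim(\varepsilon/r)^q$ on $B$. Hence $m[f]\lesssim\varepsilon/r$ on $B$. ∎

### 4.3 Undoing the gauge

Put $\phi=d^*U$, and solve $k'=\phi k$ backwards from $k(T)=I$. Define $h=k^{-1}dk$ and $\hat A=U^k$. Direct differentiation gives
$$h'=k^{-1}(d\phi)k,\qquad\hat A'=k^{-1}(U'+d_U\phi)k=-k^{-1}(d_U^*F_U)k. \tag{4.6}$$
So $\hat A$ satisfies the Yang–Mills heat equation on $(0,T]$. Since $\beta\le m\in L^2$, (4.3) shows that $\hat A$ is smooth in time with values in every $W^{j,2}$.

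We check that $\hat A$ and $\hat F=k^{-1}F_Uk$ lie in $H_1$.

* In case (D), $\phi=0$ on $\partial M$, so $k=I$ there. Hence $\hat A_{\rm tan}=U_{\rm tan}=0$, and so $\hat F_{\rm tan}=0$.
* In case (N), $U$ and $dU$ have zero normal part, so $\hat F$ does too. The operator $d_{\hat A}^*$ preserves this property, so $\hat A'_{\rm norm}=0$. As $\hat A(T)=U(T)$, we get $\hat A_{\rm norm}=0$.

**Proposition 4.3.** *We have $|k-I|+|h|+|\hat A|\lesssim m$ on $(0,T]\times M$. As $t\to0$, $k(t)$ converges a.e. to some $g_0\in\mathcal G$. If $A_0\in L^2\cap L^p$ with $2\le p<\infty$, then $h$ and $\hat A$ extend to elements of $C([0,T];L^2\cap L^p)$, with $h(0)=g_0^{-1}dg_0$ and $\hat A(0)=A_0^{g_0}$.*

*Proof.* Since $|\phi|\lesssim t^{-1/2}m$, the limit $g_0$ exists wherever $m<\infty$, and $|k-I|\lesssim m$.

We have $d\phi=-Y'+dd^*w$ and $(k^{-1}Yk)'=k^{-1}(Y'+[Y,\phi])k$. Since $h(T)=Y(T)=0$, (4.6) gives
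$$h(t)=-k^{-1}Yk(t)-\int_t^Tk^{-1}Zk\,ds,\qquad Z=dd^*w+[Y,\phi]. \tag{4.7}$$
By (L1) and (4.1), $|Y(t)|\lesssim\int_t^Ts^{-1}\beta\,ds\lesssim t^{-1/2}$. Thus $\beta+|Y|\lesssim\mu:=\min(m,t^{-1/2})$. Now (4.3) gives the key estimate
$$|Z|\lesssim t^{-3/4}\mu^{3/2},\qquad\int_0^\infty t^{-3/4}\mu^{3/2}\,dt=6m. \tag{4.8}$$
The integral is computed by splitting at $t=m^{-2}$. Hence $|h|\lesssim m$, and $|\hat A|\le|U|+|h|\lesssim m$.

Both $V$ and $Y$ lie in $C([0,T];L^2\cap L^p)$, and $|w|\lesssim\min(m,t^{1/4}m^{3/2})$. So dominated convergence in (4.7) and in $\hat A=k^{-1}(V+w)k+h$ proves the continuity. Passing to the limit in $dk=kh$ gives $dg_0=g_0h(0)$, and $k(t)-I\to g_0-I$ in $W^{1,2}$. ∎

Define the **local solution** by
$$A(t)=\hat A(t)^{g_0^{-1}}=g_0\big(\hat A(t)-h(0)\big)g_0^{-1}. \tag{4.9}$$
It is a solution with $A(0)=A_0$, $|A|\lesssim m$ and $|F_A|=|F_U|$. Lemma 4.2 and (4.4) give the estimate stated in Theorem 2.

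If we decrease $R$, then $U$ is restricted to a shorter interval, and $k$ is multiplied on the right by a time-independent factor. So $A$ is unchanged on the shorter interval.

**Proposition 4.4.** *Let $2\le p<\infty$, and let $A_0^n\to A_0$ in $L^2\cap L^p$ with all data in $\mathcal D_R$. Then $k_n-k\to0$, $h_n\to h$, $\hat A_n\to\hat A$ and $A_n\to A$ in $C([0,T];L^2\cap L^p)$.*

*Proof.* It suffices to prove this along a subsequence of any given subsequence. So assume $\sum\|A_0^n-A_0\|_{L^2\cap L^p}<\infty$. Then
$$m[A_0^n]\le m^*:=m[A_0]+\sum_jm[A_0^j-A_0]\in L^2\cap L^p.$$

By (4.3), a further subsequence of $U_n$ converges smoothly on compact subsets of $(0,T]\times M$. Since $\beta_n\to\beta$ pointwise, the limit lies in the ball used in Lemma 4.1. It solves (4.2) by dominated convergence, because $|\mathcal N(U_n)|\lesssim s^{-1/2}\min(m^*,s^{-1/2})^2$. So the limit is $U$.

Fix $x$ with $m^*(x)<\infty$. By (4.3) and (4.8), $\phi_n\to\phi$ and $Z_n\to Z$ in $L^1(0,T)$, and $w_n\to w$ uniformly in $t$. Hence the three functions
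$$\sup_t|k_n-k|,\qquad\sup_t|w_n-w|,\qquad\int_0^T|Z_n-Z|\,dt$$
tend to zero a.e. Each is $\lesssim m^*$. Also $V_n\to V$ and $Y_n\to Y$ in $C([0,T];L^2\cap L^p)$. Dominated convergence in (4.7) and (4.9) completes the proof. ∎

## 5. Proofs of Theorems 2 and 3(b)

**Restarting.** Let $\hat A$ be regular and let $t_1>0$. Hölder's inequality gives
$$[\hat A(t_1)]_{R'}\lesssim R'^{1/2}\|\hat A(t_1)\|_6.$$
So the local solution with data $\hat A(t_1)$ exists for a time depending only on an upper bound for $\|\hat A(t_1)\|_6$. By (4.5) its energy is bounded, since $\hat A(t_1)\in L^4$. By Theorem 3(a), it agrees with $\hat A(t_1+\cdot)$ wherever both are defined.

This local solution has the form $\tilde A^g$, with $\tilde A$ regular and $g\in\mathcal G$. At any small $t>0$,
$$dg=g\hat A(t_1+t)-\tilde A(t)g.$$
Induction gives $dg\in W^{j,2}$ for all $j$. The time derivative $g^{-1}\tilde A'g$ lies in $H_1$, so $\tilde A^g$ stays in $H_1$. Thus restarting extends $\hat A$ as a regular solution.

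**Global existence.** Extend the solution $\hat A$ of §4.3 to a maximal regular solution on $(0,T^*)$. Suppose $T^*<\infty$. The form $E=\hat A'\in H_1$ satisfies
$$d_{\hat A}^*E=0,\qquad E'=-d_{\hat A}^*d_{\hat A}E+O(|\hat F||E|),\qquad d_{\hat A}E=\hat F'\in H_1.$$
Integration by parts gives
$$\tfrac12\tfrac d{dt}\|E\|_2^2+\|d_{\hat A}E\|_2^2\lesssim\|\hat F\|_2\|E\|_2^{1/2}\|E\|_6^{3/2}.$$
With (3.3) and Young's inequality this becomes, as in [CG1],
$$\tfrac d{dt}\|E\|_2^2+c'\|E\|_6^2\le C(1+\|\hat F\|_2^4)\|E\|_2^2,\qquad c'>0.$$
The energy is nonincreasing, so $\int_{T/2}^{T^*}\|E\|_6^2\,dt<\infty$. Hence $\hat A$ is bounded in $L^6$ on $[T/2,T^*)$. Restarting close to $T^*$ extends it past $T^*$, a contradiction.

Define $S_tA_0$ by (4.9) for all $t\ge0$. It is independent of $R$ for small times, and hence for all times by Theorem 3(a).

**Continuous dependence.** In the setting of Proposition 4.4, $\hat A_n(T)=U_n(T)$ is bounded in $L^\infty$. So it converges to $\hat A(T)$ in $L^2\cap L^q$, where $q=\max(p,3)$.

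Given $T'>T$, choose $R'\le1$ such that $[\hat A(t)]_{R'}\le\varepsilon_0/2$ on $[T,T']$. Convergence in $L^3$ at a time $t_1\in[T,T']$ puts $\hat A_n(t_1)$ in $\mathcal D_{R'}$ for large $n$. Finitely many restarts and Proposition 4.4 therefore give $\hat A_n\to\hat A$ in $C([T,T'];L^2\cap L^q)$. Formula (4.9) then gives $A_n\to A$ in $C([0,T'];L^2\cap L^p)$. This proves Theorem 2. ∎

**Proof of Theorem 3(b).** Fix $n$, and let $\tilde F(t)$ be the curvature of $S_tA(s_n)$. By (4.4), $t\|\tilde F\|_\infty\lesssim\varepsilon_p$ for small $t$. Since $A(s_n)$ is admissible, (4.5) and (4.1) give
$$\|\tilde F(t)\|_2\lesssim\|F(s_n)\|_2+\|b(t)\|_{p/2}^{p/4}\,\|b(t)\|_\infty^{1-p/4}=O(t^{p/4-1}).$$
The solution $A(s_n+\cdot)$ has curvature bounded in $L^2\cap L^\infty$ near time $0$, by Lemmas 3.3 and 3.4.

If $\varepsilon_p$ is small, Lemma 3.5 with $\gamma=(p-2)/4$ gives $A(s_n+t)=S_tA(s_n)$. Now $A(s_n)\to A(0)$ in $L^2$, and $\mathcal D_R$ is closed in $L^2$. Letting $n\to\infty$ and using Theorem 2 gives $A(t)=S_tA(0)$. ∎

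## 6. Proof of Theorem 1

We have $[A]_R\lesssim\sup_x\|A\|_{L^3(B_R(x))}$. This tends to zero as $R\to0$, uniformly on compact subsets of $L^3$. So existence, uniqueness, (a) and (b) follow from Theorem 2, Theorem 3(b) and Proposition 4.3, all with $p=3$.

Let $1/2\le a<1$ and $1/\sigma=5/6-a/3$. The multiplier of $P_t$ is $e^{-\sqrt t|\xi|}$. Plancherel's theorem and the inequalities of Sobolev and Hölder give
$$\int_0^\infty t^{-a}\|b(t)\|_2^2\,dt=c_a\big\||A_0|^2\big\|^2_{\dot H^{a-1}(\mathbb R^3)}\lesssim\big\||A_0|^2\big\|_\sigma^2\le\|A_0\|_3^2\,\|A_0\|_{6/(3-2a)}^2. \tag{6.1}$$

**Part (c).** For $a=1/2$ the right side of (6.1) is $\|A_0\|_3^4$. By (4.4), the action is therefore finite if and only if $\int_0^Tt^{-1/2}\|dV\|_2^2\,dt<\infty$. We have $\|dV\|_2=\|(-\Delta)^{1/2}e^{t\Delta}(1-Q)A_0\|_2$. By the spectral theorem, the integral is finite exactly when $(1-Q)A_0\in H_{1/2}$.

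**Part (d).** Let $A_0\in H_a$, so that $A_0\in L^3\cap L^{6/(3-2a)}$. Put
$$\Theta(t)=\|b(t)\|_2+\sum_{j=1}^3t^{(j-1)/2}\|V(t)\|_{W^{j,2}}.$$
By (6.1), (L3) and the spectral theorem, $\int_0^Tt^{-a}\Theta^2\,dt<\infty$. Since $\|F\|_2\lesssim\Theta$ by (4.4), the $a$-action is finite.

Let $u$ be $\hat A$ or $h=\hat A-k^{-1}Uk$. Both lie in $H_1$ for $t>0$. By (4.6), $u'=k^{-1}Gk$, where $G$ is a sum of terms of the types $\nabla^2V$, $\nabla^2w$, $U\cdot\nabla U$ and $U^3$. Also $|h|\le\int_t^T|d\phi|\,ds\lesssim t^{-1/2}$. Thus (4.3) gives
$$t^{1/2}\|u'\|_2+t\|u'\|_{H_1}\lesssim\Theta(t). \tag{6.2}$$

For any continuous $H_1$-valued function $v$,
$$\Big\|\int_{t_1}^{t_2}v\,dt\Big\|_{H_a}^2\lesssim\int_{t_1}^{t_2}\big(t^{1-a}\|v\|_2^2+t^{2-a}\|v\|_{H_1}^2\big)dt. \tag{6.3}$$
To see this, apply Cauchy–Schwarz in the spectral representation of $1-\Delta$, using $\int_0^\infty t^{a-1}(1+t\lambda)^{-1}dt=C_a\lambda^{-a}$.

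By (6.2) and (6.3), $u(t)$ is Cauchy in $H_a$ as $t\to0$. Hence $\hat A=A^{g_0}\in C([0,\infty);H_a)$, and $g_0^{-1}dg_0=h(0)\in H_a$.

Conjugation by $g_0$ is an isometry of $L^2$. It is bounded on $H_1$, because $dg_0\in L^3$ and $H_1\subset L^6$. By interpolation it is bounded on $H_a$. So (4.9) gives $A\in C([0,\infty);H_a)$.

Finally, let $A_0^n\to A_0$ in $H_a$, and choose $R$ such that all these data lie in $\mathcal D_R$. By the estimates above applied to differences, $\Theta_n\to\Theta$ in $L^2(t^{-a}dt)$. For each $t>0$, Proposition 4.4 and the bounds (4.3) give $u_n(t)\to u(t)$ and $u_n'(t)\to u'(t)$ in $H_1$, by interpolation. Generalized dominated convergence in (6.3), with $v=u_n'-u'$, gives $u_n\to u$ in $C([0,T];H_a)$.

The corresponding gauge transformations satisfy $g_{0,n}-g_0\to0$ in $L^2$ and $dg_{0,n}\to dg_0$ in $L^3$. So the conjugations converge strongly on $H_1$. Being uniformly bounded on $H_a$, they converge strongly there too. By (4.9), $A_n\to A$ in $C([0,T];H_a)$. Restarting as in §5 extends this to every finite time interval. ∎

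## 7. Proof of Theorem 4

Since $\mathfrak k$ is non-abelian, there is a homomorphism $SU(2)\to K$ with injective differential. It carries solutions to solutions. So we may take $K=SU(2)$, the unit quaternions.

We construct a smooth self-similar solution that emerges from a singular *flat* connection, and then gauge that connection to zero. For weighted variational constructions of expanders in other equations, see [EK, GR].

Regard $\nu=x/|x|$ as an imaginary unit quaternion, and put $\theta=\nu^{-1}d\nu=-|x|^{-2}\,x\times dx$. Then $\nu\in W^{1,2}_{\rm loc}$, $d\theta+\theta\wedge\theta=0$, and $\nu^{-1}\theta\nu=-\theta$. For $A=f(t,r)\theta$ with $r=|x|$, we therefore have
$$F_A=df\wedge\theta-f(1-f)\,\theta\wedge\theta,\qquad A^\nu=(1-f)\theta. \tag{7.1}$$
This is the standard rotationally symmetric ansatz, for which (YM) reduces to
$$f_t=f_{rr}-2f(1-f)(1-2f)/r^2. \tag{7.2}$$

**Lemma 7.1.** *Equation (7.2) has a solution $f=\Phi(r/\sqrt t)$ such that $\Phi(|x|)/|x|^2$ is smooth on $\mathbb R^3$ and $1-\Phi(|x|)$ is a Schwartz function.*

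*Proof.* Minimize
$$\mathcal E(\Phi)=\int_0^\infty\Big(\Phi'^2+\frac{2\Phi^2(1-\Phi)^2}{\rho^2}\Big)e^{\rho^2/4}\,d\rho$$
among absolutely continuous $\Phi$ with $\Phi(0)=0$ and $\Phi(\infty)=1$. The function $\min(\rho,1)$ has finite $\mathcal E$, and truncation to $[0,1]$ does not increase $\mathcal E$.

By Cauchy–Schwarz, a minimizing sequence with values in $[0,1]$ is equicontinuous and satisfies
$$\Phi(\rho)\lesssim\rho^{1/2},\qquad1-\Phi(\rho)\lesssim e^{-\rho^2/8}. \tag{7.3}$$
So both boundary values survive in the limit, and lower semicontinuity gives a minimizer. It is smooth for $\rho>0$ and satisfies
$$e^{-\rho^2/4}\big(e^{\rho^2/4}\Phi'\big)'=\Phi''+\tfrac\rho2\Phi'=2\Phi(1-\Phi)(1-2\Phi)/\rho^2. \tag{7.4}$$
This is (7.2) for $f=\Phi(r/\sqrt t)$.

Integrating (7.4) and using (7.3) gives $|\Phi'|\lesssim e^{-\rho^2/8}$ for $\rho\ge1$. Differentiating (7.4) then shows that all higher derivatives decay rapidly.

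Near the origin, regard $v(y)=\Phi(|y|)/|y|^2$ as a function on $\mathbb R^5$. Then (7.4) becomes
$$\Delta v+\tfrac12y\cdot\nabla v+v=-(6-4\Phi)v^2.$$
By (7.3), $v=O(|y|^{-3/2})$. So $v\in L^3_{\rm loc}$, and cutting off a ball of radius $\delta$ produces an error $O(\delta^{3/2})$ in the weak formulation. Hence the equation holds in distributions across $y=0$.

Elliptic $W^{2,q}$ estimates give, in turn, $v\in L^{15/4}_{\rm loc}$, $v\in L^{15/2}_{\rm loc}$, and Hölder continuity. Since $\Phi=|y|^2v$, Schauder estimates then give $v\in C^\infty$. Restrict $v$ to $\mathbb R^3$. ∎

The connection $\check A(t)=\Phi(|x|/\sqrt t)\,\theta$ is smooth on $\mathbb R^3$ and satisfies the Yang–Mills heat equation for $t>0$. By (7.1), its curvature $\check F(t)$ is Schwartz and nonzero. By scaling, $\|\check F(t)\|_2^2=c_*t^{-1/2}$ with $c_*>0$.

**Part (a).** Put
$$A^\sharp(t)=\check A(t)^\nu=\big(1-\Phi(|x|/\sqrt t)\big)\theta,\qquad A^\sharp(0)=0.$$
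Since $\nu\in W^{1,2}_{\rm loc}$, its distributional curvature is $\nu^{-1}\check F\nu$. This lies in $W^{1,2}$, because $|\nabla\nu|\lesssim|x|^{-1}$. The derivative $\partial_tA^\sharp=\nu^{-1}(\partial_t\check A)\nu$ is continuous into $L^2$ for $t>0$, and (YM) holds by gauge covariance.

We have $|A^\sharp|\lesssim|x|^{-1}$, which gives the $L^{3,\infty}$ bound. The form $A^\sharp(1)$ is a Schwartz function times $\theta$, so its Fourier transform is $O((1+|\xi|)^{-2})$. It therefore lies in $H_s\cap L^p$ for $0\le s<1/2$ and $2\le p<3$. By scaling,
$$\|A^\sharp(t)\|_{\dot H^s}=C_s\,t^{(1-2s)/4},\qquad\|A^\sharp(t)\|_p=C_p\,t^{(3-p)/(2p)}.$$
Both tend to zero as $t\to0$. This proves (a).

**Part (b).** Let $g=\cos\chi(r)+\nu\sin\chi(r)$, where $\chi$ is smooth, vanishes near $0$, and equals $\pi/2$ for $r\ge1$. Then $g$ is smooth and equals $\nu$ for $|x|\ge1$. So $\check A(1+t)^g$ is a solution that is Schwartz for every $t\ge0$.

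Let $D=\check A(1)^g$ and $D_\lambda(x)=\lambda^{-1}D(x/\lambda)$. By scaling and the uniqueness in Theorem 1, the solution with data $D_\lambda$ is $\check A(\lambda^2+t)^{g(\cdot/\lambda)}$. Its energy is $c_*(\lambda^2+t)^{-1/2}$. It equals $A^\sharp(\lambda^2+t)$ for $|x|\ge\lambda$, so it does not tend to zero as $\lambda\to0$. Finally,
$$\|D_\lambda\|_{\dot H^s}=\lambda^{1/2-s}\|D\|_{\dot H^s},\qquad\|D_\lambda\|_p=\lambda^{3/p-1}\|D\|_p.$$
This proves (b). ∎

## References

[CC] S. Cao, S. Chatterjee, The Yang–Mills heat flow with random distributional initial data, *Comm. PDE* 48 (2023).

[CCH] J. Casey, C. H. Chan, M.-C. Hong, The Yang–Mills flow in vector bundles over higher dimensional Riemannian manifolds, arXiv:2610.38124.

[CCHS] A. Chandra, I. Chevyrev, M. Hairer, H. Shen, Stochastic quantisation of Yang–Mills–Higgs in 3D, *Invent. Math.* 237 (2024).

[CG1] N. Charalambous, L. Gross, The Yang–Mills heat semigroup on three-manifolds with boundary, *Comm. Math. Phys.* 317 (2013).

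[CG2] N. Charalambous, L. Gross, Neumann domination for the Yang–Mills heat equation, arXiv:1405.6496.

[CG3] N. Charalambous, L. Gross, Initial behavior of solutions to the Yang–Mills heat equation, *J. Math. Anal. Appl.* 451 (2017).

[CH] C. H. Chan, M.-C. Hong, Uniqueness of the weak solutions of the Yang–Mills flow in four dimensions, arXiv:2610.38134.

[Ch] N. Charalambous, The Yang–Mills heat equation on three-manifolds with boundary, arXiv:2106.02004.

[EI] S. D. Eidelman, S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, *Trans. Moscow Math. Soc.* 23 (1970).

[EK] M. Escobedo, O. Kavian, Variational problems related to self-similar solutions of the heat equation, *Nonlinear Anal.* 11 (1987).

[G1] L. Gross, The Yang–Mills heat equation with finite action in three dimensions, *Mem. Amer. Math. Soc.* 275 (2022), no. 1349. Numbering follows arXiv:1606.04151.

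[G2] L. Gross, Stability of the Yang–Mills heat equation for finite action, arXiv:1711.00114.

[Ga] A. Gastel, Nonuniqueness for the Yang–Mills heat flow, *J. Differential Equations* 187 (2003).

[GR] P. Germain, M. Rupflin, Selfsimilar expanders of the harmonic map flow, arXiv:1010.6259.

[He] L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972).

[Ka] T. Kato, Strong solutions of the Navier–Stokes equation in Morrey spaces, *Bol. Soc. Brasil. Mat.* 22 (1992).

[OT] S.-J. Oh, D. Tataru, The Yang–Mills heat flow and the caloric gauge, arXiv:1709.08599.

[Ra] J. Råde, On the Yang–Mills heat equation in two and three dimensions, *J. Reine Angew. Math.* 431 (1992).

[Sc] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.

[So] V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, *Proc. Steklov Inst. Math.* 83 (1965).

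[TT] T. Tao, G. Tian, A singularity removal theorem for Yang–Mills fields in higher dimensions, *J. Amer. Math. Soc.* 17 (2004).
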